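\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\CF{\widehat{\mathscr{P}}}
\def\D{\mathcal{D}}
\def\Sw{\mathcal{S}}
\def\W{\mathcal{W}}
\def\K{\mathcal{K}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\Lop{\mathrm{L}}
\def\ee{\mathrm{e}}
\def\ii{\mathrm{i}}
\def\dd{\,\mathrm{d}}
\def\One{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Every Stationary Random Field Is a Limit\\ of Filtered White Noises}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A white noise is a stationary generalized random process that is independent at every point, in the sense of Gel'fand and Vilenkin. The L\'evy white noises are the standard examples, and everything obtained from them by linear filtering and limits is infinitely divisible. We prove that general white noises obey no such restriction. Every stationary generalized random process on $\R^d$ is a limit in law of solutions of linear elliptic equations $\Lop s=w$ driven by white noises.

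We also find the exact tail condition for this universality. Consider the white noises whose marginals have finite moments of the form $\E[\exp(\epsilon\,\omega(|X|))]$, for a regular weight $\omega$. They are universal if and only if $\int_1^\infty\omega(t)t^{-2}\dd t<\infty$. If the integral diverges, each of them has a characteristic functional of the Gel'fand--Vilenkin form $\exp\int f(\varphi,\nabla\varphi,\dots,\nabla^k\varphi)$. If it converges, some of them do not. The construction rests on a secret-sharing scheme in the continuum.
\end{abstract}

\noindent\textbf{MSC:} 60G20, 60G10, 60E10, 60H40.

\section{Introduction and Main Results}\label{sec:intro}

This paper is about the two properties that define a white noise: stationarity and independence at every point. We ask what they imply for the law of the noise, and for the processes that linear equations produce from it. There are four contributions.

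\begin{enumerate}
\item \emph{Universality of the Innovation Model.} The solutions of linear equations driven by white noise are dense among all stationary processes. Moreover, on band-limited test functions, the white noises themselves are dense.

\item \emph{A Representation Theorem for Light Tails.} The characteristic functional of a white noise with light tails is the exponential of the integral of a function of finitely many derivatives of the test function. We assume neither infinite divisibility nor any smoothness of the noise.

\item \emph{The Critical Tail Behavior.} One integral test separates these two regimes, in every dimension. It decides exactly when the formula of Gel'fand and Vilenkin describes all white noises with given tails.

\item \emph{Secret Sharing in the Continuum.} We construct two random generalized functions on a cube that have the same law once any nonempty open subset of the cube is left unobserved. On band-limited test functions, one is close to zero and the other is close to a Dirac impulse.
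\end{enumerate}

\subsection{White Noises and the Innovation Model}

We write $\D$ and $\Sw$ for the spaces of real smooth functions on $\R^d$ that are, respectively, compactly supported and of Schwartz class. A \emph{generalized random process} is a random element $s$ of $\Sw'$. Its characteristic functional is $\CF_s(\varphi)=\E[\ee^{\ii\ip s\varphi}]$. A function of $\Sw$ is \emph{band-limited} if its Fourier transform has compact support.

\begin{definition}
A \emph{white noise} is a stationary generalized random process $w$ such that $\ip w\varphi$ and $\ip w\psi$ are independent whenever $\varphi,\psi\in\Sw$ and $\varphi\psi=0$.
\end{definition}

I.M. Gel'fand and N.Y. Vilenkin \cite[Chapter III, Section 4]{GV} built such processes from characteristic functionals of the form
\begin{equation}\label{eq:GV}
\CF_w(\varphi)=\exp\Big(\int_{\R^d}f\big(\mathrm{j}^k\varphi(x)\big)\dd x\Big),\qquad\varphi\in\D,
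\end{equation}
where $\mathrm{j}^k\varphi=(\partial^\alpha\varphi)_{|\alpha|\le k}$ and $f$ is continuous and complex-valued, with $f(0)=0$. We say that $w$ is of \emph{Gel'fand--Vilenkin type} if \eqref{eq:GV} holds for some $k$ and $f$. The case $k=0$ is that of the L\'evy white noises.

In the \emph{innovation model} of signal processing \cite{UT}, a random signal is the solution of a linear equation $\Lop s=w$ driven by a white noise. A small class of operators will suffice for us. We call \emph{whitening operator} a differential operator $\Lop=q(-\Delta)$, where $q$ is a real polynomial that is positive on $[0,\infty)$. It is an automorphism of $\Sw$ and of $\Sw'$, so that $\Lop^{-1}w$ is well defined and stationary.

If $w$ is a L\'evy white noise, then $\Lop^{-1}w$ is infinitely divisible, and so is every limit in law of such processes. In particular, no bounded nondeterministic signal is such a limit. Two questions arise. Which restrictions on the innovation model come from whiteness itself? And does \eqref{eq:GV} cover all white noises?

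\subsection{Universality and Rigidity of White Noises}

Both answers depend only on the tails of the noise. A \emph{weight} is a continuous, increasing, concave function $\omega:[0,\infty)\to[0,\infty)$ such that $\omega(0)=0$, $\omega(t)/\log t\to\infty$ as $t\to\infty$, and $u\mapsto\omega(\ee^u)$ is convex. The basic examples are $\omega(t)=t^c$ with $0<c\le1$. We denote by $\W_\omega$ the class of white noises such that, for every $\varphi\in\D$, there is $\epsilon>0$ with
\begin{equation}\label{eq:tails}
\E\big[\exp\big(\epsilon\,\omega(|\ip w\varphi|)\big)\big]<\infty.
\end{equation}
These noises have finite moments of all orders. We set
\[
\mathcal I(\omega)=\int_1^\infty\frac{\omega(t)}{t^2}\dd t .
\]

\begin{theorem}\label{thm:main}
Let $d\ge1$ and let $\omega$ be a weight.
\begin{itemize}
\item Assume that $\mathcal I(\omega)<\infty$. For every stationary generalized random process $s$, there exist white noises $w_n\in\W_\omega$ and whitening operators $\Lop_n$ such that
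\begin{align}
\Lop_n^{-1}w_n&\longrightarrow s&&\text{in law in }\Sw',\label{eq:main1}\\
\ip{w_n}\varphi&\longrightarrow\ip s\varphi&&\text{in law, for every band-limited }\varphi.\label{eq:main2}
\end{align}
Moreover, $\W_\omega$ contains a white noise whose characteristic functional has a zero in $\D$. This noise is not of Gel'fand--Vilenkin type.

\item Assume that $\mathcal I(\omega)=\infty$. Every $w\in\W_\omega$ is of Gel'fand--Vilenkin type, with a smooth function $f$. Moreover, there is a stationary process $s$ for which \eqref{eq:main1} fails for every choice of $w_n\in\W_\omega$ and $\Lop_n$.
\end{itemize}
\end{theorem}

The band-limited functions form a vector space, so that \eqref{eq:main2} holds jointly for finitely many of them. Since limits of stationary processes are stationary, the first part identifies the closure of the innovation model completely. We record what the theorem says for power weights and for a single observation.

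\begin{corollary}\label{cor:main}
The following holds in every dimension.
\begin{enumerate}
\item A white noise whose marginals have a finite exponential moment is of Gel'fand--Vilenkin type. For every $c<1$, this is false if one only requires finite moments of the form $\E[\exp(\epsilon|\ip w\varphi|^c)]$.
\item Fix a band-limited $\varphi$ with $\int\varphi=1$. Every probability law on $\R$ is a weak limit of laws of variables $\ip{w_n}\varphi$, where the $w_n$ are white noises with finite moments.
\end{enumerate}
\end{corollary}

\begin{proof}
For the first claim, take $\omega(t)=t^c$ with $c\le1$. For the second, apply \eqref{eq:main2} to a process $s$ that is constant in space and whose value has the prescribed law.
\end{proof}

\subsection{Related Works on White Noises and Linear Processes}

\textit{L\'evy White Noises.} These noises are well understood. R. Dalang and T. Humeau decided when they are tempered \cite{DH}. J. Fageot and T. Humeau extended them to independently scattered random measures \cite{FH}, in the sense of \cite{RR}. Our starting point is the work of S. Aziznejad and J. Fageot \cite{AF} on their Besov regularity. It shows in particular that, under a sector condition, they all have the critical Sobolev smoothness $-d/2$. These results start from \eqref{eq:GV} with $k=0$, whereas we start from the two axioms.

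\textit{General White Noises.} Gel'fand and Vilenkin raised the problem of describing the local functionals that can serve as exponents of processes independent at every point \cite[Chapter III, Section 4.1]{GV}. M.M. Rao took it up in \cite{Rao}. His definition of a local functional requires additivity over disjoint supports to persist after every shift of the argument. This is the identity \eqref{eq:three} below, which we have to prove, together with the existence of a logarithm of $\CF_w$. Once infinite divisibility is assumed, a L\'evy--Khintchine formula is available on spaces of generalized functions \cite{Fer2,FM}. C. Brouder, N.V. Dang, C. Laurent-Gengoux, and K. Rejzner characterized the smooth functionals that are integrals of functions of jets \cite{BDLR}. The last step of Section~\ref{sec:light} follows their use of Peetre's theorem.

\textit{Limits of Linear Processes.} J. Fageot, V. Uhlmann, and M. Unser showed that L\'evy-driven processes are limits of Poisson-driven ones \cite{FUU}. The closest predecessor of \eqref{eq:main1} is the theorem of P. Bickel and P. B\"uhlmann \cite{BB} in discrete time. They described the closure of the moving averages of i.i.d.\ sequences. It consists of independent sums of a moving average, a Gaussian process, and a Poisson sum of copies of a stationary process. That closure is large, but it is not the whole space. To our knowledge, neither part of Theorem~\ref{thm:main} appears in the literature.

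\subsection{Sketch of Proof and the Role of Secret Sharing}

We describe the construction for $d=1$. Consider the $m$th derivative of a Gaussian white noise on $[0,1]$, multiplied by $(m!)^{-1/2}$, with $m$ large. A test function of bandwidth $B$ hardly sees it, because its $m$th derivative has size $B^m$. Suppose, in contrast, that a test function vanishes to infinite order somewhere in $[0,1]$. By Taylor's formula, it is either tiny on $[0,1]$, or its $m$th derivative is much larger than $(m!)^{1/2}$. An impulse added to the noise is therefore visible to the first test function and almost invisible to the second.

The main difficulty is to make the impulse exactly invisible. There are three steps.
\begin{itemize}
\item We add compound Poisson noise to the Gaussian one. The resulting law dominates a nonzero positive measure whose Fourier transform vanishes on all large test functions. This uses $\mathcal I(\omega)<\infty$.
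\item We modify the law of the noise inside such a dominated part. This inserts an impulse, keeps the law positive, and leaves the characteristic functional unchanged on functions with a zero of infinite order. As in the threshold schemes of cryptography \cite{Shamir}, an observer who misses one share learns nothing.
\item We conceal in this way every impulse of a point process with finite range of dependence. A test function then sees only the impulses that lie deep inside its support. Two test functions with disjoint supports see independent parts of the point process.
\end{itemize}

Section~\ref{sec:prelim} collects the classical tools. Sections~\ref{sec:dom}, \ref{sec:one}, and \ref{sec:imp} carry out the three steps, and Section~\ref{sec:general} passes to arbitrary stationary processes. Section~\ref{sec:light} treats light tails and completes the proof of Theorem~\ref{thm:main}. Examples and open questions are in Section~\ref{sec:disc}.

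\section{Preliminaries: Positive-Definite Functionals and Weights}\label{sec:prelim}

We use the notations $\langle x\rangle=(1+|x|^2)^{1/2}$, $Q=[0,1]^d$, and $\varphi_x=\varphi(x+\cdot)$. The Sobolev norms are $\|\varphi\|_{H^k}^2=\sum_{|\alpha|\le k}\int|\partial^\alpha\varphi|^2$. The constants $C$ may change from line to line.

\subsection{Positive-Definite Functionals}

By the Bochner--Minlos theorem, the characteristic functionals are exactly the continuous positive-definite functionals on $\Sw$ that equal $1$ at the origin. A sequence $s_n$ converges in law to $s$ if and only if $\CF_{s_n}\to\CF_s$ pointwise \cite{BDW,Fer1}.

We write $F\preceq G$ when $G-F$ is positive-definite. For Fourier transforms of real measures on $\R$, this is the usual order between the measures. Positive-definiteness is preserved by sums, products, mixtures, pointwise limits, and composition with linear maps. Consequently,
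\begin{equation}\label{eq:prod}
0\preceq F_1\preceq G_1\ \text{ and }\ 0\preceq F_2\preceq G_2\quad\Longrightarrow\quad 0\preceq F_1F_2\preceq G_1G_2 .
\end{equation}
We also recall that $|F|\le F(0)$ when $F\succeq0$.

A smooth function is \emph{flat} at a point if its Taylor series there is zero. Let $\Omega_\varphi$ be the open set of points where $\varphi$ is not flat. A product of nonzero formal power series is nonzero. Hence,
\begin{equation}\label{eq:flat}
\varphi\psi=0\quad\Longrightarrow\quad\Omega_\varphi\cap\Omega_\psi=\emptyset .
\end{equation}

\subsection{Weights and Quasi-Analyticity}

A weight is subadditive, since $\omega(t)/t$ is nonincreasing. The integral $\mathcal I$ enters through two classical results. The first is due to A.E. Ingham \cite{Ingham}, who obtains $b$ as an infinite convolution of uniform densities.

\begin{lemma}\label{lem:ingham}
Let $\vartheta$ be positive on $[1,\infty)$, with $\vartheta(t)/t$ nonincreasing and $\mathcal I(\vartheta)<\infty$. There is an even probability density $b$, supported in $[-1/2,1/2]$, such that $\widehat b(t)=O(\ee^{-\vartheta(|t|)})$ as $|t|\to\infty$.
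\end{lemma}

\begin{lemma}\label{lem:DC}
Let $\omega$ be a weight with $\mathcal I(\omega)=\infty$. Let $\mu$ be a complex measure on $\R$ with $\int\ee^{\epsilon\omega(|t|)}|\mu|(\mathrm dt)<\infty$ for some $\epsilon>0$. If $\int t^n\mu(\mathrm dt)=0$ for all $n\ge0$, then $\mu=0$.
\end{lemma}

\begin{proof}
The function $\widehat\mu$ is flat at $0$. Moreover, $|\widehat\mu^{(n)}|\le CM_n$ for the log-convex sequence $M_n=\sup_{t\ge1}t^n\ee^{-\epsilon\omega(t)}$. Given $t\ge1$, let $n$ be the integer part of a subgradient of $u\mapsto\epsilon\omega(\ee^u)$ at $\log t$. Convexity gives $M_n\le t^{n+1}\ee^{-\epsilon\omega(t)}$. Thus,
\[
\int_1^\infty\log\Big(\sup_n\frac{t^n}{M_n}\Big)\frac{\mathrm dt}{t^2}=\infty .
\]
By the Denjoy--Carleman theorem \cite[Theorem 19.11]{Rudin}, the class defined by $(M_n)$ is quasi-analytic, so that $\widehat\mu=0$.
\end{proof}

\section{Domination Estimates for a Gaussian--Poisson Noise}\label{sec:dom}

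In Sections~\ref{sec:dom} to~\ref{sec:general}, we assume that $\mathcal I(\omega)<\infty$. Replacing $\omega(t)$ by $\omega(t)+\sqrt t$ only shrinks $\W_\omega$, so we also assume that $\omega(t)\ge\sqrt t$. We set
\[
\omega_1(t)=t^{d/(d+1)}\,\omega\big(t^{1/(d+1)}\big)\quad(t\ge1),\qquad\omega_1(t)=\omega(1)\,t\quad(0\le t\le1).
\]
This function is increasing, and $\omega_1(t)/t$ is nonincreasing. In particular, $\omega_1$ is subadditive and $\omega_1(t)\le\omega(1)t$. We have $\omega_1\ge\omega$ on $[1,\infty)$, and a change of variable gives $\mathcal I(\omega_1)=(d+1)\mathcal I(\omega)<\infty$.

Let $\nu$ be the probability measure on $\R$ with density $Z^{-1}\ee^{-\omega(|a|)}$, and let $\widehat\nu$ be its characteristic function. Our basic noise has the exponent
\begin{equation}\label{eq:ell}
\ell(\varphi)(x)=\frac12\sum_{|\alpha|\le d+1}\big(\partial^\alpha\varphi(x)\big)^2+1-\widehat\nu(\varphi(x))\ \ge0 .
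\end{equation}
For every bounded measurable $\rho\ge0$, the functional $\exp(-\int\rho\,\ell(\varphi))$ is the product of a Gaussian and a compound Poisson characteristic functional. Moreover, $\int\ell(\varphi)\le C\|\varphi\|^2_{H^{d+1}}$. With $H=H^{d+1}(Q)$, we set
\[
\Gamma(\varphi)=\exp\big(-\tfrac12\|\varphi\|_H^2\big),\qquad P(\varphi)=\exp\Big(-\int_Q\ell(\varphi)\Big).
\]

We first show that the Poisson part can simulate a shift of the Gaussian part, at a cost whose logarithm is sublinear in the size of the shift. The proof uses stratified sampling, in the spirit of \cite{Makovoz}, and the Gibbs variational inequality.

\begin{proposition}\label{prop:shift}
There is a constant $C$ such that, for every $g\in L_2(Q)$,
\begin{equation}\label{eq:shift}
\Gamma(\varphi)\,\ee^{\ii\int_Qg\varphi}\ \preceq\ \ee^{C\omega_1(1+\|g\|_2)}\,P(\varphi).
\end{equation}
\end{proposition}

\begin{proof}
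The space $H$ embeds in $C^1(Q)$. Its reproducing kernel, defined by $(e_x,\varphi)_H=\varphi(x)$, thus satisfies $\|e_x\|_H\le C$ and $\|e_x-e_y\|_H\le C|x-y|$. Let $W$ be an isonormal Gaussian process on $H$, with a continuous version of $x\mapsto W(e_x)$. For $h\in H$, the variable $\mathcal E(h)=\exp(W(h)-\frac12\|h\|_H^2)$ satisfies the Cameron--Martin identity
\begin{equation}\label{eq:CM}
\E\big[\mathcal E(h)\,\ee^{\ii W(\varphi)}\big]=\Gamma(\varphi)\,\ee^{\ii(h,\varphi)_H}.
\end{equation}
We take $h=\int_Qg(x)e_x\dd x$, so that $(h,\varphi)_H=\int_Qg\varphi$.

\medskip\noindent\textbf{Sampling the shift.}
Set $T=1+\|g\|_2$, $k=\lceil T^{1/(d+1)}\rceil$, and $n=k^d$, so that $T\le nk$. Write $g=g_+-g_-$ with $g_\pm=T+\max(\pm g,0)$. Then, $\|g_\pm\|_2\le2T$.

Cut $Q$ into $n$ cubes of side $1/k$. Let $j$ run over the $2n$ pairs made of one such cube $Q_j$ and one sign, and set $m_j=\int_{Q_j}g_\pm$. By the Cauchy--Schwarz inequality,
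\[
m_j\ge T/n,\qquad\sum_jm_j\le4T,\qquad\sum_jm_j^2\le8T^2/n .
\]
On an auxiliary probability space, with expectation $\E'$, draw independent variables $x_j$ and $a_j$. The point $x_j$ has density $p_j=g_\pm\One_{Q_j}/m_j$, and $a_j$ is uniform on $[\pm m_j-1,\pm m_j+1]$. The sum $S=\sum_ja_je_{x_j}$ satisfies $\E'[S]=h$ and
\begin{equation}\label{eq:var}
\E'\big[\|S-h\|_H^2\big]\le C\sum_j\big(1+k^{-2}m_j^2\big)\le Cn .
\end{equation}

On its support, the law of $(a_j,x_j)_j$ has the density $\varrho=\prod_j\frac Z2\ee^{\omega(|a_j|)}p_j(x_j)$ with respect to $(\nu\otimes\mathrm dx)^{\otimes2n}$. The concavity of $\log$ and of $\omega$ gives
\[
\E'[\log p_j(x_j)]\le\log\int p_j^2\le\log(4n^2),\qquad\sum_j\omega(|a_j|)\le2n\,\omega\Big(\frac{2T}n+1\Big)\le6n\,\omega(k).
\]
Since $\omega(k)\ge\sqrt k$, it follows that $\E'[\log\varrho]\le Cn\omega(k)$.

\medskip\noindent\textbf{Comparison of the densities.}
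By Jensen's inequality and \eqref{eq:var}, we have almost surely that
\begin{align*}
\int_{(\R\times Q)^{2n}}\mathcal E\Big(\sum_ja_je_{x_j}\Big)\prod_j\nu(\mathrm da_j)\dd x_j
&\ge\E'\Big[\frac{\mathcal E(S)}\varrho\Big]\\
&\ge\exp\Big(W(h)-\tfrac12\E'\big[\|S\|_H^2\big]-\E'[\log\varrho]\Big)\\
&\ge\ee^{-Cn\omega(k)}\,\mathcal E(h).
\end{align*}
For any integrable $Y\ge0$, the functional $\E[Y\ee^{\ii W(\varphi)}]$ is positive-definite. Hence, \eqref{eq:CM} yields
\[
\ee^{-Cn\omega(k)}\,\Gamma(\varphi)\,\ee^{\ii\int_Qg\varphi}\ \preceq\ \Gamma(\varphi)\Big(\int_Q\widehat\nu(\varphi)\Big)^{2n}\ \preceq\ \ee\,(2n)!\,P(\varphi).
\]
The second relation comes from the exponential series in $P=\ee^{-1}\Gamma\exp(\int_Q\widehat\nu(\varphi))$. To conclude, note that $\log((2n)!)\le Cn\omega(k)$ and $n\omega(k)=\omega_1(k^{d+1})\le2^{d+1}\omega_1(T)$.
\end{proof}

We now average \eqref{eq:shift} over a random shift whose characteristic functional vanishes outside a bounded set. Let
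\[
P_*(\varphi)=\prod_{|\alpha|\le5d+1}P(\partial^\alpha\varphi).
\]

\begin{proposition}\label{prop:gap}
There exist $M<\infty$, $\beta\in(0,1)$, and a continuous functional $\Theta$ on $\Sw$, depending only on $\varphi|_Q$, such that
\[
0\preceq\Theta\preceq P_*,\qquad\Theta(0)=\beta,\qquad\Theta(\varphi)=0\ \text{ whenever }\ \sup_Q|\varphi|>M .
\]
\end{proposition}

\begin{proof}
Let $\mathcal H=H^{5d+1}(Q)$ and $f\in\mathcal H$. For each $|\alpha|\le5d+1$, apply \eqref{eq:shift} to $g=\partial^\alpha f$ and to the argument $\partial^\alpha\varphi$. By \eqref{eq:prod}, there is a constant $c_1>0$ such that
\begin{equation}\label{eq:shift2}
\ee^{\ii(f,\varphi)_{\mathcal H}}\prod_{|\alpha|\le5d+1}\Gamma(\partial^\alpha\varphi)\ \preceq\ \ee^{c_1\omega_1(1+\|f\|_{\mathcal H})}P_*(\varphi).
\end{equation}

The embedding $\mathcal H\subset H$ gains $4d$ derivatives. Its singular values are therefore $O(j^{-4})$, as one sees by extending functions to a torus and using Fourier series. Thus, $\mathcal H$ has an orthonormal basis $(f_j)_{j\ge1}$ with $\sup_Q|f_j|\le C\|f_j\|_H\le Cj^{-4}$.

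Let $b$ be given by Lemma~\ref{lem:ingham} with $\vartheta=c_1\omega_1$. Let $\xi,\xi_1,\xi_2,\dots$ be i.i.d., with density proportional to $\widehat b^{\,2}$. Their characteristic function is proportional to $b*b$, so it vanishes outside $[-1,1]$. Moreover, $\E[|\xi|\ee^{c_1\omega_1(|\xi|)}]<\infty$. We take $f=\sum_jj^{-2}\xi_jf_j$. The subadditivity of $\omega_1$ and the bound $\ee^y\le1+y\ee^y$ give
\[
\E\big[\ee^{c_1\omega_1(\|f\|_{\mathcal H})}\big]\le\prod_j\E\big[\ee^{c_1\omega_1(j^{-2}|\xi|)}\big]\le\prod_j\Big(1+Cj^{-2}\,\E\big[|\xi|\ee^{c_1\omega_1(|\xi|)}\big]\Big)<\infty .
\]
We can thus define
\[
\beta^{-1}=\E\big[\ee^{c_1\omega_1(1+\|f\|_{\mathcal H})}\big],\qquad
\Theta(\varphi)=\beta\,\E\big[\ee^{\ii(f,\varphi)_{\mathcal H}}\big]\prod_{|\alpha|\le5d+1}\Gamma(\partial^\alpha\varphi).
\]
Averaging \eqref{eq:shift2} gives $0\preceq\Theta\preceq P_*$. If $\Theta(\varphi)\ne0$, the independence of the $\xi_j$ forces $|(f_j,\varphi)_{\mathcal H}|\le j^2$ for every $j$. Then, $\sup_Q|\varphi|\le C\sum_jj^{-2}=:M$.
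\end{proof}

\section{Concealing a Single Impulse}\label{sec:one}

The objects of this section depend on a large integer $m$, which we mostly omit from the notation. Approximations will be uniform over the sets
\[
\K_B=\big\{\varphi\in\Sw:\ \widehat\varphi(\xi)=0\text{ for }|\xi|>B,\ \ \|\varphi\|_*\le B\big\},\qquad B\ge1,
\]
where $\|\varphi\|_*=\sup_x\langle x\rangle^{2(d+1)^2}(|\varphi(x)|+|\nabla\varphi(x)|)$. Every band-limited function lies in $\K_B$ for all large $B$.

\subsection{The Masking Noise}

Let $b$ be given by Lemma~\ref{lem:ingham} with $\vartheta=\omega$, and set $\chi=\One_{[-2,2]}*b*b$. This even function takes values in $[0,1]$, equals $1$ on $[-1,1]$, and vanishes outside $[-3,3]$.

\begin{lemma}\label{lem:cut}
There is a constant $c_2>0$ such that, for $|a|\le1$ and $0<\eta\le1$, as functions of $u\in\R$,
\[
\pm\,\chi(u/\eta)\,(\ee^{\ii au}-1)\ \preceq\ c_2\,\eta\,\widehat\nu(u/\eta).
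\]
\end{lemma}

\begin{proof}
We have $\chi(u)=\int\kappa(y)\ee^{\ii yu}\dd y$ with $\kappa(y)=\frac{\sin2y}{\pi y}\widehat b(y)^2$. Hence, $|\kappa'(y)|\le C|\widehat b(y)|\le C\ee^{-\omega(|y|)}$. The function $\chi(u/\eta)(\ee^{\ii au}-1)$ is the Fourier transform of the real density $\eta(\kappa(\eta y-\eta a)-\kappa(\eta y))$. By the subadditivity of $\omega$, its modulus is at most $c_2\eta\cdot\eta Z^{-1}\ee^{-\omega(|\eta y|)}$, whose Fourier transform is $c_2\eta\,\widehat\nu(u/\eta)$.
\end{proof}

Set $\eta=m^{-d-1}$, $\lambda=c_2/m$, and $\sigma=(m!)^{-1/2}$. The \emph{masking noise} has the exponent
\begin{equation}\label{eq:ellm}
\ell_m(\varphi)=\lambda\big(1-\widehat\nu(\varphi/\eta)\big)+m\sum_{|\gamma|=m}\ \sum_{|\alpha|\le5d+1}\ell(\sigma\partial^{\alpha+\gamma}\varphi).
\end{equation}
Again, $\exp(-\int\rho\,\ell_m(\varphi))$ is a characteristic functional for every bounded measurable $\rho\ge0$. For $\rho=\One_Q$, we denote it by $V$. It factorizes as $V=UR$, where
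\[
U(\varphi)=\exp\Big(-\lambda\int_Q\big(1-\widehat\nu(\varphi/\eta)\big)\Big),\qquad R(\varphi)=\prod_{|\gamma|=m}P_*(\sigma\partial^\gamma\varphi)^m .
\]

The $m$th power serves to bring the mass $\beta$ of Proposition~\ref{prop:gap} close to $1$. Set
\[
\Theta_m=P_*^m-(P_*-\Theta)^m=\sum_{j=1}^m\binom mj\Theta^j(P_*-\Theta)^{m-j},\qquad\Pi(\varphi)=\prod_{|\gamma|=m}\Theta_m(\sigma\partial^\gamma\varphi).
\]
Then, $0\preceq\Theta_m\preceq P_*^m$, and $\Theta_m$ vanishes wherever $\Theta$ does. Therefore,
\begin{gather}
0\preceq\Pi\preceq R,\qquad|R-\Pi|\le1-\Pi(0)\le(m+1)^d(1-\beta)^m,\label{eq:Pi1}\\
\Pi(\varphi)\ne0\quad\Longrightarrow\quad\max_{|\gamma|=m}\ \sup_Q|\partial^\gamma\varphi|\le M\sqrt{m!}.\label{eq:Pi2}
\end{gather}

\subsection{Insertion of the Impulse}

For $|a|\le1$, we define
\begin{align*}
I_a(\varphi)&=m^d\int_{Q/m}\ee^{\ii a\varphi(y)}\dd y,\\
D_a(\varphi)&=m^d\int_{Q/m}\big(1-\chi(\varphi(y)/\eta)\big)\big(\ee^{\ii a\varphi(y)}-1\big)\dd y,
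\end{align*}
and
\begin{equation}\label{eq:A}
A_a=V+\ee^{-\lambda}\,\Pi\,D_a .
\end{equation}
The functional $A_a(\varphi)$ is jointly continuous in $(a,\varphi)$, depends only on $\varphi|_Q$, and satisfies $A_a(0)=1$.

\begin{proposition}\label{prop:one}
The following holds for all large $m$ and all $|a|\le1$.
\begin{enumerate}
\item[(i)] We have $0\preceq A_a\preceq2V+RI_a$. In particular, $A_a$ is a characteristic functional.
\item[(ii)] If $\sup_Q|\varphi|\le\eta$, or if $\varphi$ is flat at some point of $Q$, then $A_a(\varphi)=V(\varphi)$.
\item[(iii)] For every $B\ge1$, there is a sequence $\epsilon_m\to0$, independent of $a$, such that all $\varphi\in\K_B$ and $x\in\R^d$ satisfy $\int_{\R^d}\ell_m(\varphi)\le\epsilon_m$ and
\[
\Big|(A_a-V)(\varphi_x)-\big(\ee^{\ii a\varphi(x)}-1\big)\Big|\le\min\Big(\epsilon_m,\ 2\sup_{x+Q}|\varphi|\Big).
\]
\end{enumerate}
\end{proposition}

The pair $(V,A_1)$ is the secret-sharing scheme announced in the introduction.

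\begin{proof}
\textbf{Positivity.}
Set $N(\varphi)=\lambda\int_Q\widehat\nu(\varphi/\eta)$. We apply Lemma~\ref{lem:cut} at $u=\varphi(y)$ and integrate in $y$. Since $c_2\eta m^d=\lambda$, this gives
\[
-N\ \preceq\ D_a-I_a+1\ \preceq\ N .
\]
Moreover, $U=\ee^{N-\lambda}\succeq\ee^{-\lambda}(1+N)$. It follows that $0\preceq U+\ee^{-\lambda}D_a\preceq2U+I_a$. We then obtain (i) from \eqref{eq:prod}, \eqref{eq:Pi1}, and the identity
\[
A_a=(R-\Pi)\,U+\Pi\,\big(U+\ee^{-\lambda}D_a\big).
\]

\medskip\noindent\textbf{Exact concealment.}
If $\sup_Q|\varphi|\le\eta$, then $D_a(\varphi)=0$. Suppose now that $\varphi$ is flat at a point of $Q$ and that $\Pi(\varphi)\neq0$. By Taylor's formula and \eqref{eq:Pi2},
\[
\sup_Q|\varphi|\le M\sqrt{m!}\sum_{|\gamma|=m}\frac1{\gamma!}=\frac{Md^m}{\sqrt{m!}}\le\eta
\]
for large $m$. In all cases, $\Pi(\varphi)D_a(\varphi)=0$, which proves (ii).

\medskip\noindent\textbf{Band-limited test functions.}
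Let $\varphi\in\K_B$. For the first term of \eqref{eq:ellm}, we use that $1-\widehat\nu(u)\le C\min(1,u^2)\le C|u|^{1/(2d+2)}$. For the second, we use Plancherel's formula. We get
\[
\int\ell_m(\varphi)\le\frac C{\sqrt m}\int|\varphi|^{1/(2d+2)}+C\,m(m+1)^d\,\frac{B^{2(m+6d+2)}}{m!}\,\|\varphi\|_2^2 .
\]
This tends to $0$ uniformly on $\K_B$. Next, \eqref{eq:Pi1} gives
\[
\big|1-\ee^{-\lambda}\Pi(\varphi_x)\big|\le\lambda+(m+1)^d(1-\beta)^m+\int\ell_m(\varphi).
\]
We also have $|D_a|\le2$ and
\[
\big|D_a(\varphi_x)-(\ee^{\ii a\varphi(x)}-1)\big|\le3\eta+\sqrt d\,B/m .
\]
These estimates prove the bound by $\epsilon_m$. The other bound holds because $|\Pi|\le1$, while $|D_a(\varphi_x)|$ and $|\ee^{\ii a\varphi(x)}-1|$ are both at most $\sup_{x+Q}|\varphi|$.
\end{proof}

\section{Impulsive Fields with Finite Range}\label{sec:imp}

\begin{definition}\label{def:imp}
An \emph{impulsive field} is a process $X=\sum_ia_i\delta_{x_i}$, where $\{(x_i,a_i)\}$ is a stationary marked point process on $\R^d$ with the following properties, for some deterministic constants $a_{\max}$, $J$, and $r$:
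\begin{itemize}
\item the marks satisfy $|a_i|\le a_{\max}$;
\item the points satisfy $\sum_i\One_{x_i+Q}\le J$;
\item the restrictions of the marked process to two open sets at distance at least $r$ are independent.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:imp}
Let $X$ be an impulsive field. There are white noises $w_m\in\W_\omega$ such that $\CF_{w_m}\to\CF_X$ uniformly on every $\K_B$. For each of them, there are constants $C$ and $k$ such that
\begin{equation}\label{eq:second}
\E\big[\ip{w_m}\varphi^2\big]\le C\|\varphi\|_{H^k}^2,\qquad\varphi\in\Sw .
\end{equation}
\end{proposition}

\begin{proof}
Dilations and scalar multiplications preserve $\W_\omega$ and \eqref{eq:second}, and they map each $\K_B$ into some $\K_{B'}$. We may thus assume that $a_{\max}=r=1$. Set $\rho_X=J-\sum_i\One_{x_i+Q}\ge0$, and define
\begin{align}
F(\varphi;X)&=\exp\Big(-\int\rho_X\,\ell_m(\varphi)\Big)\prod_iA_{a_i}(\varphi_{x_i})\label{eq:F1}\\
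&=\exp\Big(-J\int\ell_m(\varphi)\Big)\prod_i\frac{A_{a_i}(\varphi_{x_i})}{V(\varphi_{x_i})}.\label{eq:F2}
\end{align}

\medskip\noindent\textbf{Existence and stationarity.}
A factor of the product in \eqref{eq:F2} equals $1$ as soon as $\sup_{x_i+Q}|\varphi|\le\eta$. The product is therefore finite, uniformly along convergent sequences of $\Sw$. Hence, $F(\cdot;X)$ is well defined and continuous. By \eqref{eq:F1}, it is positive-definite and equals $1$ at the origin. By dominated convergence and the Bochner--Minlos theorem, there is a generalized random process $w_m$ with
\[
\CF_{w_m}(\varphi)=\E[F(\varphi;X)].
\]
The value of $F$ is unchanged when $\varphi$ and $X$ are translated together. Thus, $w_m$ is stationary.

\medskip\noindent\textbf{Independence at every point.}
Assume that $\varphi\psi=0$. By \eqref{eq:flat}, one of the two functions is flat at each point, so that $\ell_m(\varphi+\psi)=\ell_m(\varphi)+\ell_m(\psi)$. Write $G_a=A_a/V$. We claim that, for all $a$ and $x$,
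\begin{equation}\label{eq:mult}
G_a(\varphi_x+\psi_x)=G_a(\varphi_x)\,G_a(\psi_x).
\end{equation}
The cube $x+Q$ is connected, and $\Omega_\varphi$ and $\Omega_\psi$ are disjoint open sets. There are thus three cases. If $x+Q\subset\Omega_\varphi$, then $\psi$ vanishes on $x+Q$ and \eqref{eq:mult} is clear. The case $x+Q\subset\Omega_\psi$ is symmetric. Otherwise, $\varphi$ and $\psi$ are flat at a common point of $x+Q$, and the three terms in \eqref{eq:mult} equal $1$ by Proposition~\ref{prop:one}(ii).

We deduce that $F(\varphi+\psi;X)=F(\varphi;X)F(\psi;X)$. By \eqref{eq:F2} and Proposition~\ref{prop:one}(ii), the variable $F(\varphi;X)$ depends only on the marked points in the open set
\[
O_\varphi=\{x:\ x+Q\subset\Omega_\varphi\}.
\]
The sets $O_\varphi$ and $O_\psi$ are at distance at least $1$. The two factors are therefore independent, and $\CF_{w_m}(\varphi+\psi)=\CF_{w_m}(\varphi)\CF_{w_m}(\psi)$. Applying this to scalar multiples of $\varphi$ and $\psi$ shows that $w_m$ is a white noise.

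\medskip\noindent\textbf{Convergence.}
Let $\varphi\in\K_B$. All the factors in \eqref{eq:F1} have modulus at most $1$, and $1-V(\varphi_x)\le\int_{x+Q}\ell_m(\varphi)$. Proposition~\ref{prop:one}(iii) then gives
\begin{align}
\big|F(\varphi;X)-\ee^{\ii\ip X\varphi}\big|&\le\int\rho_X\,\ell_m(\varphi)+\sum_i\big|A_{a_i}(\varphi_{x_i})-\ee^{\ii a_i\varphi(x_i)}\big|\nonumber\\
&\le J\epsilon_m+\sum_i\min\big(\epsilon_m,\ CB\langle x_i\rangle^{-d-1}\big).\label{eq:conv}
\end{align}
Each translate of $Q$ contains at most $J$ points. The right side thus tends to $0$, uniformly in $\varphi$ and in the configuration.

\medskip\noindent\textbf{Tails and variance.}
Fix $m$ and $\varphi\in\D$. For each configuration, \eqref{eq:F1} expresses $t\mapsto F(t\varphi;X)$ as the characteristic function of a sum of independent variables. Their number is bounded independently of $X$, since only the cubes that meet the support of $\varphi$ contribute. By the subadditivity of $\omega$, it suffices to bound $\E[\ee^{\epsilon\omega(|Y|)}]$ for each summand $Y$, uniformly in $X$.

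Consider the laws that correspond to $\exp(-\int\rho_X\ell_m(t\varphi))$, to $V(t\varphi_x)$, and to $R(t\varphi_x)$. Each is the convolution of a Gaussian law with bounded variance and of a compound Poisson law with bounded rate, whose jumps are bounded multiples of $\nu$-distributed variables. Subadditivity gives the required bound for these laws when $\epsilon$ is small. The law that corresponds to $I_a(t\varphi_x)$ is supported in $[-\|\varphi\|_\infty,\|\varphi\|_\infty]$. The domination in Proposition~\ref{prop:one}(i) transfers the bound to $A_a(t\varphi_x)$. Hence, $w_m\in\W_\omega$.

Finally, \eqref{eq:F2} shows that
\begin{equation}\label{eq:near0}
\CF_{w_m}(\varphi)=\exp\Big(-J\int\ell_m(\varphi)\Big)\qquad\text{whenever }\|\varphi\|_\infty\le\eta .
\end{equation}
Differentiating $t\mapsto\CF_{w_m}(t\varphi)$ twice at $t=0$ gives \eqref{eq:second} with $k=m+6d+2$.
\end{proof}

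\textit{Remark.} The functional $(\psi,\varphi)\mapsto\E[\ee^{\ii\ip X\psi}F(\varphi;X)]$ defines a jointly stationary pair $(X,w_m)$. By \eqref{eq:conv}, this coupling satisfies $\ip{w_m-X}\varphi\to0$ in probability for every band-limited $\varphi$. A low-pass filter thus recovers the realization of the filtered field, and not only its law.

\section{Stationary Processes: the General Case}\label{sec:general}

We reduce the general case to Proposition~\ref{prop:imp} with three approximation lemmas.

\begin{lemma}\label{lem:bounded}
Every stationary generalized random process $s$ is the limit in law of stationary fields $s_n$ that have continuous paths and satisfy $|s_n|\le M_n$ for deterministic constants $M_n\ge1$.
\end{lemma}

\begin{proof}
Let $u_n=\theta_n*s$, where $(\theta_n)$ is a standard sequence of mollifiers supported in the unit ball. Then, $u_n\to s$ in $\Sw'$. Each realization of $s$ is continuous for one of the seminorms of $\Sw$. Hence, there is a random integer $k$, independent of $n$, such that every $\langle\cdot\rangle^{-k}u_n$ is integrable. Choose $M_n\ge1$ such that
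\[
\int\langle x\rangle^{-k}|u_n(x)|\,\One_{|u_n(x)|>M_n}\dd x\le\frac1n
\]
with probability at least $1-1/n$. The fields $s_n=\max(-M_n,\min(u_n,M_n))$ are stationary, and $\ip{s_n}\varphi\to\ip s\varphi$ in probability for every $\varphi\in\Sw$.
\end{proof}

\begin{lemma}\label{lem:sample}
Let $s$ be a stationary field with continuous paths, bounded by a deterministic constant $M_0$. For every $B\ge1$ and $\epsilon>0$, there is an impulsive field $X$ with $\sup_{\K_B}|\CF_X-\CF_s|\le\epsilon$.
\end{lemma}

\begin{proof}
\textbf{Reduction to finite range.}
Take a Poisson process of intensity $r^{-d}$, and attach an independent copy $s^z$ of $s$ to each of its points $z$. Set $s'(x)=s^z(x-z)$ if $z$ is the unique Poisson point nearest to $x$ and $|x-z|\le r^2$. Otherwise, set $s'(x)=0$. The field $s'$ is stationary and bounded by $M_0$. Its restrictions to sets at distance more than $2r^2$ are independent.

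As $r\to\infty$, all the points of a fixed ball use the same $z$, with probability tending to $1$. Conditionally on this event, $s'$ has the law of $s$ on the ball. Since $\int_{|x|>t}|\varphi|\to0$ uniformly on $\K_B$ as $t\to\infty$, we can choose $r$ such that $\sup_{\K_B}|\CF_{s'}-\CF_s|\le\epsilon/2$.

\medskip\noindent\textbf{Sampling.}
Take an independent Poisson process of intensity $n$. Delete every point that has more than $2^{d+1}n$ other points within distance $1$ for the maximum norm. Call $x_i$ the remaining points. Then, $X=n^{-1}\sum_is'(x_i)\delta_{x_i}$ is an impulsive field. Let $p_n$ be the probability that a Poisson variable of mean $2^dn$ exceeds $2^{d+1}n$. The variance formula for Poisson sums and Mecke's formula give
\[
\E\big[|\ip{X-s'}\varphi|\big]\le M_0\big(n^{-1/2}\|\varphi\|_2+p_n\|\varphi\|_1\big).
\]
This tends to $0$ uniformly on $\K_B$ as $n\to\infty$.
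\end{proof}

We fix a radial $h\in\Sw$ with $\int h=1$, whose Fourier transform is nonnegative and supported in the unit ball. We set $h_B=B^dh(B\,\cdot)$.

\begin{lemma}\label{lem:filter}
For every $B\ge1$, every integer $k\ge0$, and every $\epsilon>0$, there is a whitening operator $\Lop$ such that $\|\Lop^{-1}\varphi-h_B*\varphi\|_{H^k}\le\epsilon\|\varphi\|_2$ for all $\varphi\in\Sw$.
\end{lemma}

\begin{proof}
Let $\delta>0$. By the Weierstrass theorem, there is a real polynomial $q_0$, without zeros on $[0,9B^2]$, such that $|q_0(|\xi|^2)^{-2}-\widehat h_B(\xi)|\le\delta$ for $|\xi|\le3B$. The polynomial
\[
q(t)=q_0(t)^2+\big(t/(4B^2)\big)^j
\]
is positive on $[0,\infty)$. Consider the error $e(\xi)=|q(|\xi|^2)^{-1}-\widehat h_B(\xi)|$. For $|\xi|\le B$, it is at most $2\delta$ when $j$ is large. For $B\le|\xi|\le3B$, it is at most $\delta$. For $|\xi|\ge3B$, it is at most $(2B/|\xi|)^{2j}$. Taking $\delta$ small and then $j$ large makes $\sup_\xi\langle\xi\rangle^ke(\xi)$ arbitrarily small.
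\end{proof}

\begin{proposition}\label{prop:universal}
If $\mathcal I(\omega)<\infty$, then every stationary generalized random process $s$ satisfies \eqref{eq:main1} and \eqref{eq:main2} for some $w_n\in\W_\omega$ and some whitening operators $\Lop_n$.
\end{proposition}

\begin{proof}
Let $s_n$ and $M_n$ be as in Lemma~\ref{lem:bounded}, and set $B_n=nM_n$. By Lemma~\ref{lem:sample} and Proposition~\ref{prop:imp}, there is $w_n\in\W_\omega$ that satisfies a bound of the form \eqref{eq:second} and
\begin{equation}\label{eq:diag}
\sup_{\K_{B_n}}\big|\CF_{w_n}-\CF_{s_n}\big|\le1/n .
\end{equation}
This proves \eqref{eq:main2}. By \eqref{eq:second} and Lemma~\ref{lem:filter}, we can choose $\Lop_n$ such that
\[
\big|\CF_{w_n}(\Lop_n^{-1}\varphi)-\CF_{w_n}(h_{B_n}*\varphi)\big|\le\|\varphi\|_2/n,\qquad\varphi\in\Sw .
\]

Fix $\varphi\in\Sw$. We have $\|h_B*\varphi\|_*\le C\|\varphi\|_*$ uniformly in $B\ge1$. Hence, $h_{B_n}*\varphi\in\K_{B_n}$ for large $n$, and \eqref{eq:diag} applies to it. Moreover,
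\[
\big|\CF_{s_n}(h_{B_n}*\varphi)-\CF_{s_n}(\varphi)\big|\le M_n\|h_{B_n}*\varphi-\varphi\|_1\le C\|\nabla\varphi\|_1/n .
\]
Since $\CF_{s_n}(\varphi)\to\CF_s(\varphi)$, we conclude that $\CF_{w_n}(\Lop_n^{-1}\varphi)\to\CF_s(\varphi)$. This is \eqref{eq:main1}, because $\Lop_n$ is symmetric.
\end{proof}

\section{White Noises with Light Tails}\label{sec:light}

We now turn to the divergent case. The section ends with the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:light}
If $\mathcal I(\omega)=\infty$, then every $w\in\W_\omega$ is of Gel'fand--Vilenkin type, with a smooth function $f$.
\end{proposition}

\begin{proof}
All test functions in this proof belong to $\D$, and we write $\CF=\CF_w$. The moments of $w$ are finite. By the closed graph theorem, $\psi\mapsto\ip w\psi$ is continuous from $\D$ to $L_p$ for every $1\le p<\infty$.

The mean of $w$ is translation invariant, hence constant. Subtracting it only changes $f$ by a linear term, so we assume that $w$ is centered. The covariance is translation invariant and vanishes on pairs with disjoint supports. By the kernel theorem, it is given by a differential operator with constant coefficients. Thus, for some integer $q\ge0$,
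\begin{equation}\label{eq:Hq}
\E\big[\ip w\psi^2\big]\le C\|\psi\|_{H^q}^2 .
\end{equation}

\medskip\noindent\textbf{Step 1: a locality identity.}
We claim that, if $\psi_1$ and $\psi_2$ have disjoint supports, then, for every $\varphi$,
\begin{equation}\label{eq:three}
\CF(\varphi+\psi_1+\psi_2)\,\CF(\varphi)=\CF(\varphi+\psi_1)\,\CF(\varphi+\psi_2).
\end{equation}

The joint cumulant of $\ip w{\varphi_1},\dots,\ip w{\varphi_n}$ is multilinear. It vanishes when the variables split into two nonempty independent groups. Suppose that the supports of $\varphi_1$ and $\varphi_2$ are at distance $\delta>0$. Decompose each $\varphi_j$ into finitely many pieces whose supports have diameter less than $\delta/n$. In each resulting term, no chain of intersecting supports joins the first piece to the second. That term splits into two independent groups. The cumulant therefore vanishes as soon as two of its arguments have disjoint supports.

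Let $\kappa_n(\varphi)$ be the $n$th cumulant of $\ip w\varphi$. By multilinearity,
\[
\kappa_n(\varphi+\psi_1+\psi_2)+\kappa_n(\varphi)=\kappa_n(\varphi+\psi_1)+\kappa_n(\varphi+\psi_2).
\]
Multiply all the arguments in \eqref{eq:three} by $t\in\R$. The two sides become the characteristic functions of two laws with the same cumulants, hence with the same moments. By subadditivity, both laws integrate $\ee^{\epsilon\omega(|\cdot|)}$ for some $\epsilon>0$. They coincide by Lemma~\ref{lem:DC}, which proves \eqref{eq:three}.

\medskip\noindent\textbf{Step 2: stationarity gives smoothness.}
For a square-integrable variable $Y$, define $u_Y$ by $\ip{u_Y}\psi=\E[\ip w\psi Y]$. By \eqref{eq:Hq}, the map $Y\mapsto u_Y$ is bounded from $L_2$ to $H^{-q}(\R^d)$.

Take $Y=\ip w{\psi_0}^j\ee^{\ii\ip w\varphi}$ with $j\ge0$. Let $Y^z$ be obtained by replacing $\psi_0$ and $\varphi$ with $\psi_0(\cdot-z)$ and $\varphi(\cdot-z)$. Translation is smooth in $\D$ and all moments are finite, so that $z\mapsto Y^z$ is smooth with values in $L_2$. By stationarity, $u_{Y^z}=u_Y(\cdot-z)$. Hence, all the derivatives of $u_Y$ lie in $H^{-q}$, and $u_Y$ is a smooth function.

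If $\varphi$ ranges over a finite-dimensional subspace of $\D$, then $Y^z$ is jointly smooth in $(\varphi,z)$. The same argument then shows that $u_Y(x)$ is jointly smooth in $(\varphi,x)$.

\medskip\noindent\textbf{Step 3: the characteristic functional has no zero.}
Suppose that $\CF(\varphi)=0$, and let $\mu$ be the law of $\ip w\varphi$. By Lemma~\ref{lem:DC}, the nonzero measure $\ee^{\ii t}\mu(\mathrm dt)$ has a nonzero moment. There is thus a least integer $n\ge1$ such that the homogeneous polynomial
\[
p(\psi)=\E\big[\ip w\psi^n\,\ee^{\ii\ip w\varphi}\big]
\]
is not identically zero on $\D$. For every $\psi$, we have $\CF(\varphi+t\psi)=\frac{(\ii t)^n}{n!}p(\psi)+O(t^{n+1})$. Apply \eqref{eq:three} to the triple $(\varphi+t\psi_0,t\psi_1,t\psi_2)$ and compare the terms of order $t^{2n}$. This shows that $p$ also satisfies \eqref{eq:three}.

Fix $\psi_0$ with $p(\psi_0)\ne0$, and set $Y=\ip w{\psi_0}^{n-1}\ee^{\ii\ip w\varphi}$. The function $u_Y$ is continuous by Step~2. It is nonzero because $\ip{u_Y}{\psi_0}=p(\psi_0)$. We can therefore find $\psi_1,\dots,\psi_{n+1}$ with pairwise disjoint supports such that $\ip{u_Y}{\psi_j}\ne0$ for each $j$. Iterating \eqref{eq:three} for $p$ gives
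\[
p(\psi_0)^n\;p\Big(\psi_0+\sum_{j=1}^{n+1}t_j\psi_j\Big)=\prod_{j=1}^{n+1}p(\psi_0+t_j\psi_j).
\]
The left side is a polynomial of degree at most $n$ in $(t_1,\dots,t_{n+1})$. On the right side, the coefficient of $t_1\cdots t_{n+1}$ is $\prod_jn\ip{u_Y}{\psi_j}\ne0$. This is a contradiction.

\medskip\noindent\textbf{Step 4: the integral representation.}
Set $Y_\varphi=\ee^{\ii\ip w\varphi}/\CF(\varphi)$ and $g_\varphi=\ii\,u_{Y_\varphi}$. The logarithmic derivative of $\CF$ at $\varphi$ in the direction $\psi$ is $\int g_\varphi\psi$. By Step~2, the formula $\Lambda_\varphi\psi=\frac{\mathrm d}{\mathrm dt}g_{\varphi+t\psi}|_{t=0}$ defines a smooth function, and
\[
\int\psi'\,\Lambda_\varphi\psi=-\E\big[\ip w\psi\ip w{\psi'}Y_\varphi\big]+\E\big[\ip w\psi Y_\varphi\big]\,\E\big[\ip w{\psi'}Y_\varphi\big].
\]
This bilinear form is the second logarithmic derivative of $\CF$. By \eqref{eq:three}, it vanishes when $\psi$ and $\psi'$ have disjoint supports.

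The linear map $\Lambda_\varphi$ thus does not enlarge supports. By Peetre's theorem \cite{Peetre}, it is a differential operator with smooth coefficients on each bounded open set. Moreover, \eqref{eq:Hq} bounds the bilinear form by $C_\varphi\|\psi\|_{H^q}\|\psi'\|_{H^q}$. Complexify, take $\psi=\theta\ee^{\ii t\xi\cdot x}$ and $\psi'=\theta'\ee^{-\ii t\xi\cdot x}$ with $\theta,\theta'\in\D$, and let $t\to\infty$. We find that the order of $\Lambda_\varphi$ is at most $2q$, whatever $\varphi$ is.

Consequently, $t\mapsto g_{\varphi+t\psi}(0)$ is constant when $\mathrm j^{2q}\psi(0)=0$. This means that $g_\varphi(0)=g(\mathrm j^{2q}\varphi(0))$ for some function $g$, which is smooth by Step~2. Stationarity then gives $g_\varphi(x)=g(\mathrm j^{2q}\varphi(x))$ for all $x$. Finally,
\[
\CF(\varphi)=\exp\Big(\int_0^1\!\!\int_{\R^d}g_{t\varphi}(x)\,\varphi(x)\dd x\dd t\Big).
\]
This is \eqref{eq:GV} with $k=2q$ and $f(z)=z_0\int_0^1g(tz)\dd t$, where $z_0$ is the component of order zero of the jet $z$.
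\end{proof}

It remains to exhibit a stationary process whose characteristic functional has a zero that survives perturbations. Let $s_*$ be the constant $1$ with probability $1/3$, and a standard Gaussian white noise with probability $2/3$. Then,
\begin{equation}\label{eq:star}
\CF_{s_*}(\varphi)=\tfrac13\,\ee^{\ii\int\varphi}+\tfrac23\,\ee^{-\|\varphi\|_2^2/2}.
\end{equation}

\begin{lemma}\label{lem:zero}
If $\Lop_n^{-1}w_n\to s_*$ in law, then $\CF_{w_n}$ has a zero in $\D$ for all large $n$.
\end{lemma}

\begin{proof}
Choose $\varphi_0\in\D$ with $\int\varphi_0=\pi$ and $\|\varphi_0\|_2^2=2\log2$. Then, $\CF_{s_*}(\varphi_0)=0$. The differential of $\CF_{s_*}$ at $\varphi_0$ is $\psi\mapsto-\frac13\int(\ii+\varphi_0)\psi$, which maps $\D$ onto $\C$. There are thus $\varphi_1,\varphi_2\in\D$ such that the loop
\[
t\mapsto\CF_{s_*}(\varphi_0+\varphi_1\cos t+\varphi_2\sin t)
\]
avoids $0$ and winds once around it.

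Pointwise convergence of characteristic functions to a characteristic function is locally uniform in finite dimension. For large $n$, the loop built from $\CF_{w_n}$ and the three functions $\Lop_n^{-1}\varphi_j$ therefore has the same property. So does the loop obtained by replacing these functions with close enough elements of $\D$. Hence, $\CF_{w_n}$ vanishes somewhere on the corresponding disc in $\D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\mathcal I(\omega)<\infty$, Proposition~\ref{prop:universal} gives \eqref{eq:main1} and \eqref{eq:main2}. Applied to $s_*$ and combined with Lemma~\ref{lem:zero}, it provides a white noise in $\W_\omega$ whose characteristic functional has a zero in $\D$. This is incompatible with \eqref{eq:GV}.

If $\mathcal I(\omega)=\infty$, Proposition~\ref{prop:light} gives \eqref{eq:GV} for every $w\in\W_\omega$. In particular, $\CF_w$ has no zero in $\D$. By Lemma~\ref{lem:zero}, \eqref{eq:main1} is then impossible for $s=s_*$.
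\end{proof}

\section{Discussion and Examples}\label{sec:disc}

\subsection{Application to Specific Tails and Signals}

Table~\ref{tab} applies Theorem~\ref{thm:main} to the usual scales of tails. In the logarithmic examples, $t_0$ is a constant large enough for $\omega$ to be a weight.

\begin{table}[ht]
\centering
\caption{Tails of White Noises and the Two Regimes}\label{tab}
\medskip
\begin{tabular}{llcc}
\hline\hline
Weight $\omega(t)$ & Parameter & $\W_\omega$ is universal & \eqref{eq:GV} holds on all of $\W_\omega$\\
\hline
$t^c$ & $0<c<1$ & yes & no\\
$t/\log^c(t_0+t)$ & $c>1$ & yes & no\\
$t/\log^c(t_0+t)$ & $0<c\le1$ & no & yes\\
$t$ & & no & yes\\
\hline\hline
\end{tabular}
\end{table}

No mixing, moment, or regularity assumption is made on the target process. The theorem covers the random telegraph signal, the sinusoid $\cos(x+U)$ with a uniform phase $U$, and the indicator function of any nontrivial stationary random set. These processes are bounded and nondeterministic. None of them is infinitely divisible, so none is a limit of L\'evy-driven models.

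By \eqref{eq:near0}, each noise $w_m$ of Section~\ref{sec:imp} has the same moments of all orders as a sum of derivatives of independent L\'evy white noises. Once the constants of Definition~\ref{def:imp} are fixed, these moments do not depend on the signal $X$. No cumulant of $w_m$ can therefore reveal the signal, although a low-pass filter does.

\subsection{Final Remarks and Open Questions}

Theorem~\ref{thm:main} determines the closure of the innovation model and the range of validity of \eqref{eq:GV}. We have not settled the following points.

\begin{itemize}
\item \emph{The cost in smoothness.} The bound \eqref{eq:second} implies that $\E[\|\theta w_m\|_{H^\tau}^2]<\infty$ for $\theta\in\D$ and $\tau<-d/2-k$. Each of our noises thus has a finite local smoothness, to be compared with the value $-d/2$ of \cite{AF} for L\'evy white noises. However, $k$ tends to infinity along our approximations. We do not know the closure of the innovation model when the smoothness of the noise is bounded from below.

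\item \emph{Convergence of moments.} Our approximations converge in law, but their moments do not converge to those of the target. It is open whether the convergence of all moments can be achieved as well.

\item \emph{The closure for light tails.} When $\mathcal I(\omega)=\infty$, zeros with a nonzero winding number obstruct the approximation. We do not know whether there are other obstructions.
\end{itemize}

\end{document}
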